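\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{quoted}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\SO}{\mathrm{SO}(2)}
\newcommand{\kG}{\mathcal G}
\newcommand{\kK}{\mathcal K}
\newcommand{\kI}{\mathcal I}
\newcommand{\kZ}{\mathcal Z}
\newcommand{\e}{\mathbf e}
\newcommand{\D}{\mathrm D}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Sharp Stability Criteria and Stability Exponents for Axisymmetric Relative Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}
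\maketitle

\begin{abstract}
Changing the momentum of an axisymmetric relative equilibrium of a Euclidean symmetric Hamiltonian system breaks a circle symmetry of the reduced dynamics. For analytic systems of dimension 12, we give a necessary and sufficient condition for stability to survive every such breaking of symmetry, with no hypothesis on the linearization. For the falling, spinning underwater vehicle in the Kirchhoff model, we decide stability at every parameter value. In each stable case we show that the largest excursion caused, over all time, by a perturbation of size $\delta$ has exact order $\delta^\alpha$, and we determine $\alpha\in\{1,\frac12,\frac13,\frac14\}$.
\end{abstract}

\section{Introduction}

A relative equilibrium of a Hamiltonian system with symmetry group $\kG$ is stable if solutions which begin near it remain near its group orbit. For noncompact $\kG$ this does not follow from the energy-momentum test on a single momentum level~\cite{PRW04}. Patrick, Roberts and Wulff~\cite{PRW08} examined the difficulty for axisymmetric relative equilibria and $\kG=\SO\ltimes\RR^3\times\SO$. They found a \emph{gap}, in which conserved quantities control the momentum-preserving perturbations but not the others. Their main result \cite[Theorem~4.6]{PRW08} concerns the Kirchhoff model of an underwater vehicle, studied earlier by Leonard and Marsden~\cite{LM}. It states that the vertical motion with linear momentum $P_e$ and spin momentum $S_e$ is stable if
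\begin{equation}\label{eq:gap}
0<\Bigl(\frac1{M_3}-\frac1{M_1}\Bigr)P_e^2-mgl<\frac{M_1S_e^2}{4(I_1M_1-m^2l^2)} .
\end{equation}
The proof uses a computer generated normal form of order eight. The theorem leaves out the transitions at the two ends of~\eqref{eq:gap}, and it does not estimate how far a perturbed motion can stray.

Here we settle both matters. Theorem~\ref{th:K} lists all parameter values at which this motion is stable under arbitrary perturbations of the initial data, and gives for each the optimal exponent $\alpha$ in the all-time bound $C\delta^\alpha$. Inside~\eqref{eq:gap} the exponent is $1$, except at one point of the scaled parameter plane. There a resonance meets a vanishing twist coefficient, and the exponent is $\frac13$. All the calculations can be done by hand.

We also prove a general criterion. In dimension 12, Theorem~\ref{th:general} characterizes the analytic reduced Hamiltonians which force the relative equilibrium to be stable, whatever the Hamiltonian is at other momenta. When the linearization is not nilpotent the criterion simplifies (Theorem~\ref{th:nonnil}), and at a Hamiltonian Hopf point, however degenerate, no twist condition has to be checked.

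Confinement by KAM tori across momentum levels was used for underwater vehicles by Patrick~\cite{P03}. For a single Hamiltonian with two degrees of freedom, stability criteria in terms of normal form coefficients are known at resonances~\cite{Mar,CM,ELP}, at a zero frequency~\cite{Sok}, and at the Hamiltonian Hopf bifurcation~\cite{LeM,MPY}. Our scaling at the Hopf point follows the last two papers. Excursions near a loss of stability in generic families were studied by Treshchev~\cite{Tre}; see also~\cite{NT}. At vertical momentum the vehicle is an integrable top whose bifurcations, including the threshold between the two kinds of Hopf bifurcation, are known~\cite{BZ,Ler,DDN}. Those results do not cover nonvertical momenta. The idea of deducing twist from a singularity of an integrable system goes back to Kn\"orrer~\cite{Kn}. Drift along a straight resonant line in action space is a classical obstruction to stability, found in Cherry's example and in~\cite{Nek}; see also~\cite{Tru}.

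Section~\ref{sec:red} describes the reduced problem and the confinement lemma used throughout. Section~\ref{sec:gen} contains the general criteria. Section~\ref{sec:K} treats the Kirchhoff model.

\section{Reduced dynamics near axisymmetric relative equilibria}\label{sec:red}

In this section we turn the stability question into one about an equilibrium in $\RR^4$, and state the results from the literature on which we rely.

\subsection{Reduction and total stability}

We work in the setting of \cite[Section~2]{PRW08}, with a phase space of dimension 12. Thus $x_e$ is a relative equilibrium whose isotropy group is the diagonal circle in $\kG$. Reduction by the abelian subgroup $\kK=\RR^3\times\SO$ gives Hamiltonians $H_\nu(w)$, where $w$ is near $0\in\RR^4$ and $\nu\in\RR^3\times\RR$ is the conserved momentum of $\kK$. The point $x_e$ corresponds to the equilibrium $w=0$ at $\nu=\nu_e$. The isotropy group rotates the horizontal part $\nu_\perp$ of the linear momentum, which vanishes at $\nu_e$. It can be taken to act on $w$ by linear symplectic maps $R_\phi$ independent of $\nu$ \cite[Theorem~2.1, Remark~2.6]{PRW08}. We assume that $R_\phi$ is not trivial.

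Invariant Hamiltonians correspond to functions of $(\nu,w)$ which are invariant under this circle action. Stability of $x_e$ means that $\sup_{t\in\RR}|w(t)|\to0$ as $(\nu,w(0))\to(\nu_e,0)$. We borrow the following term from the classical theory of persistent perturbations.

\begin{definition}
The equilibrium $0$ of $H$ is \emph{totally stable} if, whenever $H_k\to H$ in $C^\infty$ on a neighborhood of $0$ and $w_k(0)\to0$, the solutions $w_k(t)$ of $H_k$ exist for all time when $k$ is large, and $\sup_t|w_k(t)|\to0$.
\end{definition}

The $H_k$ need not be symmetric, and need not have an equilibrium.

\begin{proposition}\label{pr:total}
Let $H$ be invariant under $R_\phi$, with an equilibrium at $0$. Then $0$ is totally stable if and only if $x_e$ is stable for every smooth $\kG$-invariant Hamiltonian near $\kG x_e$ with $H_{\nu_e}=H$.
\end{proposition}

\begin{proof}
Total stability implies stability of $x_e$ because $H_\nu\to H_{\nu_e}$ as $\nu\to\nu_e$. If it fails, there are $H_k\to H$ with orbits that start at points tending to $0$ and leave a fixed ball. Passing to a subsequence, assume $\|H_k-H\|_{C^k}\le4^{-k^2}$. Take a smooth $\chi$ supported in $(\frac34,\frac54)$ with $\chi(1)=1$, and put
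\[
H_\nu(w)=H(w)+\sum_k\chi(2^k|\nu_\perp|)\,(H_k-H)(R_{-\arg\nu_\perp}w).
\]
This is smooth and invariant. It equals $H$ at $\nu_\perp=0$ and $H_k$ at $\nu_\perp=(2^{-k},0)$, so $x_e$ is unstable.
\end{proof}

\subsection{Confinement and normal forms}

Write $\TT=\RR/2\pi\mathbb Z$, and $X_H$ for the vector field of $H$.

\begin{quoted}[Moser's small twist theorem \cite{Mos}, {\cite[\S\S32--34]{SM}}]
There is an integer $\ell$ with the following property. Let $v$ be smooth on $[y_1,y_2]$, with $v'$ nowhere zero. Then there is $\eta>0$, independent of $\beta\in\RR$ and $\gamma\in(0,1]$, such that every exact symplectic map
\[
(\theta,y)\mapsto\bigl(\theta+\beta+\gamma(v(y)+F_1(\theta,y)),\;y+\gamma F_2(\theta,y)\bigr)
\]
with $\|F_1\|_{C^\ell}+\|F_2\|_{C^\ell}<\eta$ has an invariant curve in $\TT\times[y_1,y_2]$ which is a graph over $\TT$.
\end{quoted}

Suppose that $(\tau,x)$ and $(\theta,y)$ are conjugate pairs, with $\tau,\theta\in\TT$, and that part of an energy level is a graph $x=-K(\theta,y,\tau)$ on which $\dot\tau\neq0$. Then the orbits there satisfy
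\begin{equation}\label{eq:iso}
d\theta/d\tau=\partial_yK,\qquad dy/d\tau=-\partial_\theta K .
\end{equation}

\begin{lemma}\label{le:barrier}
On $\TT\times[y_1,y_2]\times\TT$ let
\[
K_k=c_k+\beta_ky+\gamma_k\bigl(f(y)+o(1)\bigr),
\]
where $c_k,\beta_k$ are constants, $0<\gamma_k\le1$, $f''\not\equiv0$, and $o(1)$ tends to $0$ in $C^\infty$. Then for large $k$ no solution of~\eqref{eq:iso} with $K=K_k$ joins $y=y_1$ to $y=y_2$.
\end{lemma}

\begin{proof}
Take a compact interval in $(y_1,y_2)$ on which $f''\ne0$. In the variables $(\theta-\beta_k\tau,y)$ the vector field is $\gamma_k(f'(y)+o(1),o(1))$, and the error terms tend to zero with all derivatives in these two variables. By Gronwall's inequality the period map over the chosen interval is
\[
(\theta,y)\mapsto\bigl(\theta+2\pi\beta_k+\gamma_k(2\pi f'(y)+o(1)),\;y+\gamma_k\,o(1)\bigr).
\]
It is exact symplectic, so it has an invariant graph. The solutions through that graph form a torus which separates $y=y_1$ from $y=y_2$.
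\end{proof}

\begin{quoted}[R\"ussmann \cite{Rus}, Vey \cite{Vey}]
Let $H,J$ be Poisson commuting real analytic functions with a common critical point at $0\in\RR^4$. If their quadratic parts span a Cartan subalgebra of $\mathfrak{sp}(4,\RR)$, then an analytic symplectic change of coordinates, tangent to the identity, makes $H$ and $J$ analytic functions of those two quadratic forms.
\end{quoted}

Complex canonical coordinates will be written $z_j=\sqrt{\kI_j}\,e^{i\varphi_j}$, so that $\dot z_j=i\,\partial H/\partial\bar z_j$. We also use curve selection, uniform finiteness and Hardt's triviality theorem for bounded subanalytic sets~\cite{DM}.

\section{Total stability of axisymmetric relative equilibria}\label{sec:gen}

In this section $H$ is real analytic near $0\in\RR^4$, with $H(0)=0$ and $\D H(0)=0$. It is invariant under a nontrivial linear symplectic circle action, which we may take to be effective, with quadratic momentum $J$. Norms on $\RR^4$ are invariant, and $\kZ=H^{-1}(0)$.

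\subsection{A necessary and sufficient condition}

Consider the conditions
\begin{enumerate}
\item the origin is isolated in $\{H=0,\ \D H=0\}$;
\item the origin is isolated in $\{H=0,\ J=0\}$.
\end{enumerate}
Suppose both hold. Then $\D H$ and $\D J$ are independent on $\kZ\setminus\{0\}$ near $0$. Otherwise curve selection would give an arc in $\kZ$, issuing from $0$, along which $\D J$ is a multiple of $\D H$. On this arc $J=0$, contrary to~(b).

Let $B$ be a small closed ball about $0$, and choose $j_0>0$ such that $|J|>j_0$ on $\kZ\cap\partial B$. Then $J$ is a proper submersion of $\kZ\cap B\cap\{0<|J|<j_0\}$ to $\{0<|j|<j_0\}$. So this set has finitely many components, possibly none, which we call \emph{branches}. Each branch is a family of Liouville tori $\TT_j$, one for each value $j$ of $J$ in $(0,j_0)$ or in $(-j_0,0)$. By~(b), $\TT_j$ shrinks to the origin as $j\to0$.

The circle acts freely on these tori. Indeed, a nonzero point with nontrivial isotropy lies in a symplectic plane to which $X_H$ and $X_J$ are tangent, and there $\{H,J\}=0$ makes them dependent. Hence near a branch there are action-angle coordinates $(\tau,x),(\theta,y)$ with $y=J$, $H=h(x,y)$ and $h_x>0$. The \emph{reduced period} and the \emph{rotation angle} of $\TT_j$ are
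\[
T(j)=2\pi/h_x,\qquad\Theta(j)=2\pi h_y/h_x .
\]
On $\TT_j$ the flow for time $T(j)$ equals the action of the angle $\Theta(j)$. The function $\Theta$ is analytic, and is determined up to a constant multiple of $2\pi$. So the following condition does not depend on the choices made:
\begin{enumerate}\setcounter{enumi}{2}
\item there is no branch on which $\Theta$ is constant.
\end{enumerate}

\begin{theorem}\label{th:general}
The origin is totally stable if and only if {\rm(a)}, {\rm(b)} and {\rm(c)} hold.
\end{theorem}

\begin{proof}
\emph{1. Sufficiency.} Let $H_k\to H$ and $w_k(0)\to0$, so that the energies $E_k$ tend to $0$. Since $B$ is arbitrarily small, it is enough to show that $w_k(t)$ stays in $B$ for large $k$.

Fix $0<j_1<j_2<j_0$. For large $k$ we have $|J|>j_2$ on $\partial B\cap\{H_k=E_k\}$. An orbit which reaches $\partial B$ therefore contains a segment in $B\cap\{j_1\le|J|\le j_2\}$ joining $|J|=j_1$ to $|J|=j_2$. By compactness, for large $k$ this segment lies in a prescribed neighborhood of one branch. Write the branch as $x=-f(y)$. Then $f'=\Theta/2\pi$, so $f''\not\equiv0$. In that neighborhood the level $H_k=E_k$ is a graph $x=-K_k$ with $K_k\to f$ in $C^\infty$. This contradicts Lemma~\ref{le:barrier}.

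\medskip\noindent\emph{2. Necessity of {\rm(a)} and {\rm(b)}.} If one of them fails, the corresponding set contains an analytic arc issuing from $0$. Remove the origin and shorten the arc, so that its isotropy is constant and $s=|w|$ is a regular parameter, $0<s\le s_1$. Let $\Lambda$ be the arc if (a) fails, and its group orbit otherwise.

Then $\Lambda$ is isotropic and $X_H$ is tangent to it. In the first case this is because $X_H=0$ on $\Lambda$. In the second, $\Lambda$ is either a level curve of $H$ in the invariant symplectic plane of fixed points, or a cylinder. The cylinder is tangent to $X_J$ and lies in $J=0$, so it is Lagrangian, and $H$ is constant on it.

On $\Lambda$ we have $\dot s=v(s)$. By analyticity $v$ does not change sign if $s_1$ is small. Let $0<s_0<s_1$. The contraction of the symplectic form with $\partial_s$ annihilates $T\Lambda$. So, using a tubular neighborhood, we find a smooth compactly supported $F$ with $X_F=\partial_s$ on $\Lambda\cap\{s\ge s_0\}$. For a suitable sign and every $\epsilon>0$, the Hamiltonian $H\pm\epsilon F$ has an orbit joining $s=s_0$ to $s=s_1$. Since $s_0$ and then $\epsilon$ are arbitrarily small, the origin is not totally stable.

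\medskip\noindent\emph{3. Necessity of {\rm(c)}.} Suppose (a) and (b) hold and $\Theta=2\pi\beta$ on a branch. Near it, $H=e(x,y)(x+\beta y+c)$ with $e>0$. Fix $j_2<j_0$ and take any $j_1\in(0,j_2)$. Let $\chi$ be a cutoff, supported in the chart and equal to $1$ near the part $j_1\le|y|\le j_2$ of the branch. Put
\[
\tilde H=H+\chi e\,\bigl((k_2/k_1-\beta)y+\epsilon\sin(k_1\theta-k_2\tau)\bigr).
\]
Choosing first the rational $k_2/k_1$ near $\beta$ and then $\epsilon>0$ small, we make $\tilde H$ as close to $H$ as we wish. On $\tilde H=0$, equations~\eqref{eq:iso} read
\[
d\theta/d\tau=k_2/k_1,\qquad dy/d\tau=-\epsilon k_1\cos(k_1\theta-k_2\tau).
\]
A solution with $k_1\theta=k_2\tau$ joins $|y|=j_1$ to $|y|=j_2$. Letting $j_1\to0$ shows that the origin is not totally stable.
\end{proof}

\subsection{Equilibria with a nonzero eigenvalue}

Call $H$ \emph{orbitally linear} if in some analytic symplectic coordinates
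\begin{equation}\label{eq:orblin}
H=e(w)\,(\omega_1\kI_1-\omega_2\kI_2),\qquad e(0)=1,\quad\omega_1\omega_2\ge0 .
\end{equation}
The sign condition excludes definite Hessians. Let $L=\D X_H(0)$ and $\Sigma=\D X_J(0)$.

\begin{theorem}\label{th:nonnil}
Suppose $L$ is not nilpotent. Then the origin is totally stable if and only if {\rm(b)} holds and $H$ is not orbitally linear. If moreover $L$ is not semisimple, then {\rm(b)} alone is necessary and sufficient.
\end{theorem}

\begin{proof}
\emph{1. Necessity.} Condition (b) is necessary by Theorem~\ref{th:general}. Given~\eqref{eq:orblin}, approximate $(\omega_1,\omega_2)$ by a pair with $k_1\omega_1'=k_2\omega_2'$ for positive integers $k_1,k_2$. Put $Z=z_1^{k_1}z_2^{k_2}$ and
\[
\tilde H=e\,(\omega_1'\kI_1-\omega_2'\kI_2+\epsilon\Re Z).
\]
The set where $\kI=(k_1y,k_2y)$, $y>0$, and $\arg Z=\pi/2$ is invariant, and on it $\dot y=\epsilon e|Z|>0$. So the origin is not totally stable.

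For sufficiency, assume (b), and let $L=L_s+N$ be the Jordan decomposition. Both parts commute with $\Sigma$.

\medskip\noindent\emph{2. The case that $L_s$ is not a multiple of $\Sigma$.} Then $L_s$ and $\Sigma$ span a Cartan subalgebra. This is its own centralizer, so $N=0$ and the R\"ussmann--Vey theorem applies. By (b) the two quadratic parts vanish together only at $0$, which excludes hyperbolic and focus-focus blocks. Thus $H=h(\kI_1,\kI_2)$ with $\D h(0)\ne0$.

If, near $0$, the curve $h=0$ meets the closed positive quadrant only at $0$, then (a) and (c) hold trivially. Otherwise the curve is not straight, since $H$ is not orbitally linear. It then meets the axes only at $0$, which gives (a). Its slope is not constant, and $\Theta$ is an invertible fractional linear function of the slope, which gives (c).

\medskip\noindent\emph{3. The case $L_s=\omega\Sigma$, $\omega\ne0$.} We show that (b) implies (a) and (c). This also proves the last assertion of the theorem.

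Choose an invariant inner product with $\|N\|<|\omega|/2$. Identify $\RR^4$ isometrically with $\mathbb C^2$, so that the action is $(e^{in_1\phi}\zeta_1,e^{in_2\phi}\zeta_2)$. Off the fixed space of the action, define the one-form
\[
\vartheta=\frac{\langle X_J,\cdot\,\rangle}{|X_J|^2}
=\sum_i\frac{n_i|\zeta_i|^2}{n_1^2|\zeta_1|^2+n_2^2|\zeta_2|^2}\,d\arg\zeta_i .
\]
Let $Y=X_H-\omega X_J$, and let $\Pi$ be the orthogonal projection whose kernel is the fixed space. Then $\Pi Y$ vanishes on that space and $\D Y(0)=N$. So near $0$ we have $|\Pi Y|\le\frac12|\omega||\Pi w|\le\frac12|\omega||X_J|$, and
\begin{equation}\label{eq:conn}
|\vartheta(X_H)-\omega|\le|\omega|/2 .
\end{equation}
In particular, critical points of $H$ near $0$ lie in the fixed space, where $J=0$. Thus (a) holds.

On a torus $\TT_j$ of a branch, $\vartheta$ is invariant and $\vartheta(\partial_\theta)=1$. Hence its restriction is closed, and
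\begin{equation}\label{eq:phase}
\Theta(j)=\int_0^{T(j)}\vartheta(X_H)\,dt-\oint_{c_j}\vartheta
\end{equation}
for any loop $c_j\subset\TT_j$ homologous to the $\tau$-circle. By Hardt's theorem the $c_j$ can be chosen, for small $j$, as a subanalytic family of parametrized loops. By uniform finiteness each splits into a bounded number of arcs, on which each $\zeta_i$ either vanishes identically or stays in one quadrant with monotone argument. The coefficients of $d\arg\zeta_i$ in $\vartheta$ have modulus at most $1$. So the last integral in~\eqref{eq:phase} is bounded as $j\to0$.

It remains to show that $T(j)\to\infty$, for then \eqref{eq:conn} and~\eqref{eq:phase} give $|\Theta(j)|\to\infty$. Let $\varpi$ be a minimal system of homogeneous generators of the invariant polynomials. Smooth invariant functions are smooth functions of $\varpi$~\cite{Sch}, so $\dot\varpi=\hat Y(\varpi)$ with $\hat Y$ smooth. Let $\mathfrak m$ be the ideal of invariant formal series without constant term. The generators are a basis of $\mathfrak m/\mathfrak m^2$, and $\D\hat Y(0)$ represents the action of the derivation $Y$ on this space. Since $N$ is nilpotent, $Y$ acts nilpotently on jets of each finite order, so $\D\hat Y(0)$ is nilpotent.

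For any $\eta>0$, therefore, $\hat Y$ has Lipschitz constant at most $\eta$ near $0$ in a suitable Euclidean norm. Nonconstant periodic orbits of such a field have period at least $2\pi/\eta$~\cite{Yor}. This applies to $\varpi(\TT_j)$ for small $j$, and the proof is complete.
\end{proof}

\begin{remark}
Formal stability, that is, definiteness of $\D^2(H+\lambda J)(0)$ for some $\lambda$, implies (b). So in an analytic system, a relative equilibrium in the gap of~\cite{PRW08} with $L$ not nilpotent is stable unless its reduced Hamiltonian has the form~\eqref{eq:orblin}. We make no claim in dimensions above 12, where invariant tori do not separate energy levels.
\end{remark}

\section{Application to the underwater vehicle}\label{sec:K}

The Kirchhoff model has configurations $(A,\xi)\in\mathrm{SE}(3)$, body angular velocity $\Omega$, body velocity $v=A^{-1}\dot\xi$, and Lagrangian
\[
\mathcal L=\tfrac12I_1(\Omega_1^2+\Omega_2^2)+\tfrac12I_3\Omega_3^2-ml\,\e_3\cdot(\Omega\times v)+\tfrac12v^tMv+mgl\,\e_3\cdot A\e_3 .
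\]
Here $M=\operatorname{diag}(M_1,M_1,M_3)$, and $M_1$, $M_3$, $I_3$ and $I=I_1-m^2l^2/M_1$ are positive. In the relative equilibrium $x_e$, the axis $n=A\e_3$ equals $\e_3$, the linear momentum is $P_e\e_3$, and $I_3\Omega_3=S_e$. Put
\begin{gather*}
a=\frac{mgl}I,\qquad\kappa=\frac1I\Bigl(\frac1{M_3}-\frac1{M_1}\Bigr),\qquad b=\kappa P_e^2,\qquad S=\frac{S_e}I,\\
\sigma=b-a,\qquad\Delta=S^2-4\sigma .
\end{gather*}
The region~\eqref{eq:gap} is $\sigma>0$, $\Delta>0$.

Let $P\in\RR^3$ be the spatial linear momentum, $s=I_3\Omega_3/I$, and $\nu=(P,s)$. We measure the distance from $\kG x_e$, and the largest excursion, by
\[
\dist=|n-\e_3|+|\dot n|+|\nu-\nu_e|,\qquad
\rho(\delta)=\sup\{\dist(t):t\in\RR,\ \dist(0)\le\delta\}.
\]
So $x_e$ is stable exactly when $\rho(\delta)\to0$ as $\delta\to0$.

\begin{theorem}\label{th:K}
The relative equilibrium $x_e$ is stable if and only if one of the following holds.
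\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l|c}
case&parameters&$\alpha$\\\hline
1&$\sigma<0$&$1$\\
2&$\sigma>0$, $\Delta>0$, $(a,b)\ne-\frac{S^2}{117}(50,24)$&$1$\\
3&$S\ne0$, $(a,b)=-\frac{S^2}{117}(50,24)$&$1/3$\\
4&$\sigma=0$, and either $b>0$, or $b<0$ and $S\ne0$&$1/3$\\
5&$a=\kappa=0$, $S\ne0$&$1$\\
6&$\Delta=0$, $S\ne0$, $2b>a$&$1/2$\\
7&$\Delta=0$, $S\ne0$, $2b=a$&$1/4$
\end{tabular}
\end{center}
In each case there is $C>0$, depending on the parameters, such that
\[
C^{-1}\delta^\alpha\le\rho(\delta)\le C\delta^\alpha\qquad\text{for all small }\delta>0 .
\]
\end{theorem}

Stability in cases 1--3, without the exponents, is stated in \cite[Theorems~4.4 and~4.6]{PRW08}. We prove Theorem~\ref{th:K} in Section~\ref{sec:proof}, after three preparations.

\subsection{Reduction to a symmetric top}

Replace $\xi$ by $\xi+(ml/M_1)n$, whose body velocity is $v'=v+(ml/M_1)\Omega\times\e_3$. Completing the square gives
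\[
\mathcal L=\tfrac12I|\dot n|^2+\tfrac12I_3\Omega_3^2+\tfrac12v'^tMv'+mgl\,n_3 .
\]
We have $P=AMv'$. Eliminating the translations adds $|P|^2/2M_1+\frac12I\kappa(P\cdot n)^2$ to the potential. After division by $I$, what remains is the symmetric top
\begin{equation}\label{eq:top}
\frac d{dt}(n\times\dot n+sn)=-n\times\nabla V_\nu,\qquad V_\nu=-a\,\e_3\cdot n+\frac\kappa2(P\cdot n)^2 .
\end{equation}
Its energy is $H_\nu=\frac12|\dot n|^2+V_\nu(n)-V_\nu(\e_3)$. Reflection in a vertical plane changes the sign of $s$, so we assume $S\ge0$.

Put $q=n_1+in_2$, $\phi=\arg q$ and $u=1-n_3$, so that $|q|^2=u(2-u)$. A Lagrangian for~\eqref{eq:top} is $\frac12|\dot n|^2-su\dot\phi-V_\nu$. Let $p=p_1+ip_2$ be conjugate to $q=q_1+iq_2$, and set $w=(q,p)$ and $J=q_1p_2-q_2p_1$. Then
\begin{equation}\label{eq:Hnu}
H_\nu=\frac12\bigl(|p|^2-(q\cdot p)^2\bigr)+\frac{sJ}{2-u}+\frac{s^2u}{2(2-u)}+V_\nu(n)-V_\nu(\e_3).
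\end{equation}
At $\nu_e$ the potential is $-\sigma u+\frac12bu^2$, up to a constant. Define
\[
Q(u)=(2-u)(2\sigma-bu),\qquad R(u)=S^2-Q(u)=\Delta+2(2b-a)u-bu^2 .
\]
Then $H=H_{\nu_e}$ is
\begin{equation}\label{eq:He}
H=\frac12\bigl(|p|^2-(q\cdot p)^2\bigr)+\frac{SJ}{2-u}+\frac{uR(u)}{2(2-u)},
\end{equation}
and on $H=0$, $J=j$ the motion satisfies
\begin{equation}\label{eq:quad}
\dot u^2=u^2Q(u)-(j+Su)^2,\qquad\dot\phi=\frac{j+Su}{u(2-u)} .
\end{equation}

Suppose $\Delta>0$, and put
\[
\lambda=\frac{\sqrt\Delta}2,\qquad z_1=\frac{\lambda q-ip}{2\sqrt\lambda},\qquad\bar z_2=\frac{\lambda q+ip}{2\sqrt\lambda},\qquad\omega_{1,2}=\frac S2\pm\lambda .
\]
Then $J=\kI_1-\kI_2$ and $q=(z_1+\bar z_2)/\sqrt\lambda$, and the quadratic part of $H$ is $\omega_1\kI_1-\omega_2\kI_2$. By the R\"ussmann--Vey theorem we may correct the $z_j$ by higher order terms so that
\begin{equation}\label{eq:vey}
H=h(\kI)=e(\kI)\bigl(\kI_1-\psi(\kI_2)\bigr),\qquad
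\psi(\kI_2)=\frac{\omega_2}{\omega_1}\kI_2+\psi_2\kI_2^2+\psi_3\kI_2^3+\cdots,
\end{equation}
with $e,\psi$ analytic and $e(0)=\omega_1>0$. Now $J$ is a function of $\kI$ with $2\pi$-periodic flow, so it is still $\kI_1-\kI_2$. The correction therefore commutes with the circle action, and in particular with $w\mapsto-w$.

\subsection{The twist in the gap}

\begin{proposition}\label{pr:twist}
Let $\sigma>0$, $\Delta>0$ and $B=\Delta+6\sigma$. Then $\psi_2=0$ if and only if $b=-6\sigma^2/B$, and in that event $\psi_3\neq0$. The equations $\psi_2=0$ and $\omega_1=2\omega_2$ hold together exactly in case~3.
\end{proposition}

\begin{proof}
On $H=0$ we have $j=\psi(\kI_2)-\kI_2<0$, and $\Theta=2\pi/(1-\psi'(\kI_2))$ modulo $2\pi$. As $\psi'(0)<1$, the functions $\Theta-\Theta(0)$ of $j$ and $\psi'-\psi'(0)$ of $\kI_2$ vanish to the same order.

For small $j<0$, the right side of the first equation in~\eqref{eq:quad} has exactly two zeros $0<u_-<u_+$ in a small fixed disc $|u|\le u_0$, and
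\[
\Theta(j)=2\int_{u_-}^{u_+}\frac{(j+Su)\,du}{u(2-u)\sqrt{u^2Q-(j+Su)^2}} .
\]
Write this as an integral around the cut $[u_-,u_+]$, and move the contour to $|u|=u_0$. The residue at $u=0$ is $\pm i/2$, independently of $j$. So $\Theta=\text{const}\pm2\pi\Psi$, where
\[
\Psi(j)=\frac1{2\pi i}\oint_{|u|=u_0}\frac t{\sqrt{t^2-Q}}\,\frac{du}{u(2-u)},\qquad t=S+\frac ju .
\]
Let $[u^k]$ denote a Taylor coefficient. Differentiating under the integral gives
\begin{align*}
\Psi'(0)&=-[u^1]\,(2\sigma-bu)R^{-3/2}=\Delta^{-5/2}(bB+6\sigma^2),\\
\Psi''(0)&=3S\,[u^2]\,(2\sigma-bu)R^{-5/2}.
\end{align*}
The first line proves the first claim. If $b=-6\sigma^2/B$, then
\[
R=\Delta(1+r_1u+r_2u^2),\quad 2\sigma-bu=2\sigma(1+\tfrac32r_1u),\quad r_1=\frac{2\sigma}B,\quad r_2=\frac{6\sigma^2}{B\Delta},
\]
and so
\[
\Psi''(0)=6S\sigma\Delta^{-5/2}\cdot\tfrac58(r_1^2-4r_2)=-\frac{15S\sigma^3(5\Delta+36\sigma)}{B^2\Delta^{7/2}}\ne0 .
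\]
Finally, $\omega_1+\omega_2=S$ and $\omega_1\omega_2=\sigma$, so $\omega_1=2\omega_2$ means $\sigma=2S^2/9$. Then $\psi_2=0$ means $b=-24S^2/117$, and $a=b-\sigma=-50S^2/117$.
\end{proof}

\begin{remark}
This agrees with the computer calculation in~\cite{PRW08}. The equation $bB+6\sigma^2=0$ is equivalent to $D_4=0$ there, and $5\Delta+36\sigma=(\omega_1+5\omega_2)(5\omega_1+\omega_2)$ gives the factors found there in $D_6$.
\end{remark}

\subsection{Nonvertical momenta}

Let $|\nu-\nu_e|\le\delta$. After a rotation about $\e_3$ we have $P=\epsilon\e_1+P_3\e_3$ with $0\le\epsilon\le\delta$. Put $\bar\nu=(P_3\e_3,s)$. The remainders below are analytic in $w$, and their estimates hold on a fixed complex ball, so they may be differentiated. Additive constants are dropped.

\begin{lemma}\label{le:tilt}
If $\sigma\ne0$, a rotation of the sphere through an angle $O(\epsilon)$ brings the Hamiltonian to
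\[
H_\nu=H_{\bar\nu}+\chi q_1u+O(\epsilon^2|q|^2),\qquad\chi=\frac{a\kappa P_e}\sigma\,\epsilon+O(\delta\epsilon).
\]
In particular, $H_\nu=H+O(\delta|w|^2)$.
\end{lemma}

\begin{proof}
A rotation changes~\eqref{eq:top} only by rotating the vectors $\e_3$ and $P$ in $V_\nu$. For the angle $\beta$ about $\e_2$, the potential becomes
\[
V_{\bar\nu}+q_1\bigl(-a\beta+\kappa P_3(\epsilon+P_3\beta)(1-u)\bigr)+O(\epsilon^2+\beta^2).
\]
It is even in $q_2$. By the implicit function theorem, $q=0$ is a critical point for some $\beta=\kappa P_3\epsilon/(a-\kappa P_3^2)+O(\epsilon^2)$. Take $\chi=-a\beta$.
\end{proof}

\begin{proposition}\label{pr:nf}
If $\sigma>0$ and $\Delta>0$, a further symplectic change of coordinates, which fixes $0$ and is $O(\delta)$-close to the one giving~\eqref{eq:vey}, yields
\begin{equation}\label{eq:nf}
H_\nu=h(\kI)+\eta(\kI)+\Re(c\,z_1z_2^2)+O(\delta^2|w|^4+\delta|w|^5).
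\end{equation}
Here $\eta$ is a polynomial of degree at most $2$, with $\eta(0)=0$ and coefficients $O(\delta)$. If $\bar\nu=\nu_e$ its coefficients are $O(\epsilon^2)$. If $\omega_1\ne2\omega_2$ then $c=0$, and otherwise $c=\frac12\lambda^{-3/2}\chi+O(\delta\epsilon)$.
\end{proposition}

\begin{proof}
Start from Lemma~\ref{le:tilt} in the coordinates of~\eqref{eq:vey}. The difference $H_{\bar\nu}-h$ is invariant, hence even, and is $O(\delta|w|^2)$. The function $q_1u$ is odd.

Since $\omega_1>\omega_2>0$, the eigenvalues are simple. So the quadratic part of $H_{\bar\nu}$ is diagonalized by an equivariant linear map $\mathrm{id}+O(\delta)$. One equivariant Birkhoff step then normalizes its quartic part, the divisors being close to nonzero multiples of $\omega_1-\omega_2$. This gives $H_{\bar\nu}=h+\eta+O(\delta|w|^6)$, and odd terms remain odd. If $\bar\nu=\nu_e$ these two steps are not needed.

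Next, a linear map $\mathrm{id}+O(\epsilon^2)$ diagonalizes the quadratic part of $H_\nu$ itself, and changes $\eta$ by $O(\epsilon^2)$. Now $H_\nu$ is $h+\eta$, plus a cubic form with coefficients $O(\epsilon)$, plus a remainder as in~\eqref{eq:nf}.

Remove the nonresonant cubic terms by a Birkhoff step. Its generator is cubic of size $O(\epsilon)$, so it creates quartic terms of size $O(\epsilon^2)$ and higher terms of size $O(\epsilon)$. The only cubic monomials which can be resonant are $z_1z_2^2$ and its conjugate, when $\omega_1=2\omega_2$. Their coefficient is read from the cubic part of $q_1u$, which is
\[
\tfrac12\Re(q^2\bar q)=\tfrac12\lambda^{-3/2}\Re\bigl((z_1+\bar z_2)^2(\bar z_1+z_2)\bigr).\qedhere
\]
\end{proof}

\subsection{Stability exponents}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{th:K}]
Step 1 treats the unstable parameters, Steps 2--6 the upper bounds, and Steps 7 and 8 the lower bounds.

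\medskip\noindent\emph{1. Instability.} The parameters missing from the table are those satisfying one of
\begin{gather*}
\Delta<0;\qquad\Delta=0\text{ and }2b<a;\\
a=b=S=0;\qquad a=P_e=0\text{ and }\kappa\ne0 .
\end{gather*}
In the first two cases $R<0$ on some interval $(0,u_0]$. With $j=0$, equation~\eqref{eq:quad} reads $\dot u^2=-u^2R(u)$, so there are solutions which start arbitrarily near $x_e$ and reach $u_0$. In the third case $n$ moves along great circles when $\nu=\nu_e$.

In the fourth case take $P=\epsilon(\e_1+\e_3)$, and start from $n=\e_3$, $\dot n=0$. Then
\[
\e_2\cdot(n\times\nabla V_\nu)=\kappa\epsilon^2(n_3^2-n_1^2).
\]
If $|q|\le\frac12$ for all $t>0$, then $n\times\dot n+sn$ is unbounded by~\eqref{eq:top}. This contradicts conservation of energy.

\medskip\noindent\emph{2. Confinement by conserved quantities.} Let $d=1$ in case 1, and $d=2$ in case 4 with $b>0$. Up to a constant, $V_\nu=V_{\nu_e}+O(\delta|q|)$. So while $q$ is small, conservation of energy gives
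\[
|\dot n|^2+|q|^{2d}\le C\delta(|q|+\delta).
\]
Hence $\rho(\delta)=O(\delta^{1/(2d-1)})$. In case 5 the potential vanishes. Then $H_\nu-\frac12sJ=\frac12|p|^2+\frac18s^2|q|^2+O(|w|^4)$ is conserved for every $\nu$, and $\rho(\delta)=O(\delta)$.

\medskip\noindent\emph{3. Choice of scale.} For the other upper bounds it is enough to prove the following.
\begin{quote}
$(*)$ Let $r_k\to0$ and $\delta_k=o(r_k^{1/\alpha})$. Any sequence of solutions with $\dist(0)\le\delta_k$ has a subsequence along which $\sup_t|w(t)|=O(r_k)$.
\end{quote}
Indeed, if the upper bound fails, there are $\delta_k\to0$ and solutions reaching distances $\rho_k\le1$ with $\rho_k/\delta_k^\alpha\to\infty$. Then $r_k=(\rho_k\delta_k^\alpha)^{1/2}$ contradicts $(*)$.

Our coordinate changes are uniformly bi-Lipschitz and move the origin by $O(\delta)$, so they do not affect $(*)$. In each of the coordinate systems, $w(0)=O(\delta)$ and the energy is $E=O(\delta^2)$. We omit the index $k$. Estimates in scaled variables hold with all derivatives on compact sets.

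\medskip\noindent\emph{4. Cases 2 and 3.} Let $d=2$ if $\psi_2\ne0$, and $d=3$ otherwise. By Proposition~\ref{pr:twist}, $\psi_d\ne0$. For $|w|=O(r)$ the last two terms of~\eqref{eq:nf} are $o(r^{2d})$. If $d=2$ this follows from $\delta=o(r)$. If $d=3$ in case 2, it follows from $\delta=o(r)$ and $c=0$. In case 3 it follows from $\delta=o(r^3)$.

Put $y=\kI_2/r^2$. As long as $y\le2$, conservation of energy gives $\kI_1=(\omega_2/\omega_1)\kI_2+o(r^2)$. So it suffices to show that the orbit cannot cross $1\le y\le2$.

Solve $h+\eta=E$ as $\kI_1=\tilde\psi(\kI_2)=\sum_i\tilde\psi_i\kI_2^i$. Then $\tilde\psi\to\psi$ on a fixed complex disc. Over $1\le y\le2$ both actions have order $r^2$, and the true energy level is $\kI_1=\tilde\psi(r^2y)+o(r^{2d})$. Thus~\eqref{eq:iso} holds with $\tau=\varphi_1$, $\theta=\varphi_2$ and
\[
-K=\kI_1/r^2=\tilde\psi_0r^{-2}+\tilde\psi_1y+\tilde\psi_2r^2y^2+\tilde\psi_3r^4y^3+o(r^{2d-2}).
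\]
Let $\gamma=|\tilde\psi_2|r^2+|\tilde\psi_3|r^4$. Eventually $\gamma\ge\frac12|\psi_d|r^{2d-2}$. Along a subsequence, $(\tilde\psi_2r^2y^2+\tilde\psi_3r^4y^3)/\gamma$ converges to $f_2y^2+f_3y^3$ with $|f_2|+|f_3|=1$. Lemma~\ref{le:barrier} now gives $(*)$.

\medskip\noindent\emph{5. Case 4 with $b<0$.} Here $\omega_1=S$, $\omega_2=0$ and $\delta=o(r^3)$. Use the coordinates of~\eqref{eq:vey}. On $z_1=0$ we have $X_H=O(|w|^3)$, so $|\dot n|^2=O(|w|^6)$ and
\[
h(0,\kI_2)=\tfrac12|\dot n|^2+\tfrac12bu^2=\frac b{8\lambda^2}\kI_2^2+O(\kI_2^3).
\]
Thus $\psi_2>0$.

By~\eqref{eq:Hnu}, $H_\nu=h+O(\delta|w|)$. So $|\kI_1-\psi(\kI_2)|\le C\delta(|w|+\delta)$ along the orbit while it is in the chart. As long as $y=\kI_2/r^2\le2$, this gives first $|w|=O(r)$ and then $\kI_1=r^4(\psi_2y^2+o(1))$. Put $\kI_1=r^4x$. Over $1\le y\le2$ the variable $x$ stays in a compact subset of $(0,\infty)$, and there
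\[
r^{-4}(H_\nu-E)=\omega_1(x-\psi_2y^2)+o(1).
\]
So $K=-\kI_1/r^2=-r^2(\psi_2y^2+o(1))$, and Lemma~\ref{le:barrier} gives $(*)$.

\medskip\noindent\emph{6. Cases 6 and 7.} Let $d=2$ in case 6 and $d=3$ in case 7, so that $\delta=o(r^{2d-2})$. In case 7 we have $-b=\sigma=S^2/4$. So in both cases the last term of~\eqref{eq:He} is $c_0|q|^{2d}+O(|q|^{2d+2})$ with $c_0>0$.

Apply Lemma~\ref{le:tilt}, replace $(q,p)$ by $(rq,r^dp)$, and divide the Hamiltonian by the symplectic multiplier $r^{d+1}$. The result is
\[
\frac S2J\,\bigl(1+O(r^2)\bigr)+r^{d-1}\bigl(G+o(1)\bigr),\qquad G=\tfrac12|p|^2+c_0|q|^{2d}.
\]
Since $\delta=o(r^d)$, the scaled initial point tends to $0$ and the scaled energy is $o(r^{d-1})$. On the compact set $G\le3$, the energy level is therefore given by
\begin{equation}\label{eq:hopflevel}
J=-\frac2Sr^{d-1}\bigl(G+o(1)\bigr).
\end{equation}

The functions $J$ and $G$ Poisson commute. Where $J=0$, the vectors $q$ and $p$ lie on one line, with $X_G$ along it and $X_J$ perpendicular to it. So each set $\{J=0,\ G=\text{const}>0\}$ is a regular torus, obtained by rotating one planar oscillation, and the circle acts freely on it. Near the tori with $\frac12\le G\le3$, take action-angle coordinates $(\tau,J),(\theta,y)$, where $2\pi y=\oint p\cdot dq$ over the $\theta$-circle. The scaling $(q,p)\mapsto(tq,t^dp)$ multiplies $G$ by $t^{2d}$ and $y$ by $t^{d+1}$. Hence $G=c_1|y|^{2d/(d+1)}$ on $J=0$, with $c_1>0$.

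Solving~\eqref{eq:hopflevel} for $J/r^{d-1}$ by the implicit function theorem gives
\[
K=-J=\frac2Sr^{d-1}\bigl(c_1|y|^{2d/(d+1)}+o(1)\bigr).
\]
An orbit which reaches $G=3$ must cross the range of $y$ corresponding to $1\le G\le2$ on $J=0$. Lemma~\ref{le:barrier} forbids this, which proves $(*)$.

\medskip\noindent\emph{7. Lower bounds other than case 3.} When $\alpha=1$ there is nothing to prove. In cases 6 and 7, keep $P=P_e\e_3$ and take $s^2=S^2-\epsilon$. On $H_\nu=J=0$ we then have $\dot u^2=u^2(\epsilon-R(u))$, where $R(u)\asymp u^{d-1}$. So solutions starting arbitrarily near $w=0$ reach $|q|\asymp\epsilon^{1/(2d-2)}$.

In case 4, take $P=\epsilon\e_1+P_e\e_3$ and start from $n=\e_3$, $\dot n=0$. Since $a=\kappa P_e^2\ne0$,
\[
\e_2\cdot(n\times\nabla V_\nu)=\kappa P_e\epsilon+O(|q|^3+\epsilon|q|),\qquad\kappa P_e\ne0 .
\]
As in Step 1, $|q|$ cannot remain below a small constant times $\epsilon^{1/3}$.

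\medskip\noindent\emph{8. The lower bound in case 3.} Take $P=\epsilon\e_1+P_e\e_3$, $s=S$ and $\delta=\epsilon$. Since $ab\ne0$, Proposition~\ref{pr:nf} gives $|c|\asymp\epsilon$, and the coefficients of $\eta$ are $O(\epsilon^2)$. Rotate $z_1$ so that $c>0$, and use the norm $|w|^2=\kI_1+\kI_2$. With $Z=z_1z_2^2$, we use $\Im Z$ as a Chetaev function.

We have $\psi=\frac12\kI_2+O(\kI_2^3)$. On the level $H_\nu=0$,
\[
\kI_1-\psi(\kI_2)=O(\epsilon^2|w|^2+\epsilon|w|^3).
\]
So there $|z_1|\asymp|z_2|\asymp|w|$, and by~\eqref{eq:vey}
\[
\mu:=(\partial_{\kI_1}+2\partial_{\kI_2})(h+\eta)=O(\epsilon^2+\epsilon|w|^3+|w|^4).
\]
Hamilton's equations for~\eqref{eq:nf} give
\[
\dot Z=i\mu Z+\frac{ic}2\bigl(|z_2|^4+4|z_1z_2|^2\bigr)+O(\epsilon^2|w|^5+\epsilon|w|^6).
\]
Hence, with positive constants independent of $\epsilon$,
\[
\frac d{dt}\Im Z\ge2c_2\epsilon|w|^4-C\bigl(\epsilon^2|w|^3+\epsilon|w|^6+|w|^7\bigr)\ge c_2\epsilon|w|^4
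\]
in a shell $C_1\epsilon\le|w|\le c_3\epsilon^{1/3}$.

Choose an initial point with $H_\nu=0$, $\arg Z=\pi/2$ and $|w|=C_2\epsilon$. Such a point exists because, on that sphere, $H_\nu>0$ where $z_2=0$ and $H_\nu<0$ where $z_1=0$. At this point $\Im Z=|Z|\asymp|w|^3$, so $\Im Z>(C_1\epsilon)^3$ if $C_2$ is large. Since $\Im Z\le|w|^3$ and $\Im Z$ increases in the shell, the orbit cannot reach the inner boundary. The rate of increase is bounded below, so it cannot stay in the shell either. It therefore reaches $|w|=c_3\epsilon^{1/3}$.
\end{proof}

\begin{remark}
In \cite[Remark~3.6]{PRW08}, stability of $x_e$ is inferred from the twist condition for the equilibria at nearby momenta. That step needs replacing when $\omega_1=2\omega_2$ and $ab\ne0$. For small $\epsilon>0$ one can adjust $s$ to keep the resonance exact, and $c\ne0$ by Proposition~\ref{pr:nf}. An equilibrium with indefinite quadratic part, this resonance and $c\neq0$ is unstable~\cite{Mar}. So $x_e$ is then a stable limit of unstable relative equilibria. Our proof does not use stability of the nearby equilibria.
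\end{remark}

\begin{remark}
The simulations in \cite[Section~5]{PRW08} show a peak at $\sigma=0$ in the absence of dissipation, interpreted there as a loss of stability. The parameters belong to case 4. So the relative equilibrium is stable, and a peak is what the change from order $\delta$ to order $\delta^{1/3}$ predicts. With nonzero spin, the only instability on $\sigma=0$ occurs for $a=P_e=0$ and $M_1\ne M_3$. These relative equilibria are formally stable but unstable. This does not conflict with~\cite{P03}, where stability is taken modulo the larger group $\mathrm{SE}(3)$.
\end{remark}

\end{document}
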